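\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\HH}{\mathbb H^{n+1}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sV}{\mathsf V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf Non-collapsing and fractional Yamabe problems\\ without conformal compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the fractional Yamabe constants of a Poincar\'e--Einstein manifold of nonnegative Yamabe type are comparable to a power of the least volume of a unit ball. The constants depend only on the dimension and the order. This is a converse to the relative volume inequality of Wang and Zhou, and it fails for the classical Yamabe constant. The proof works on every complete manifold $X^{n+1}$ with $Ric\geq -n$ and Cheeger constant $n$. When such a manifold is non-collapsed we construct its conformal fractional Laplacians, with no compactification or curvature decay. We solve the fractional Yamabe problem when the volumes of balls approach the hyperbolic ones at infinity.
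\end{abstract}

\section{Introduction}

In this paper we identify the geometric quantity measured by the fractional Yamabe constants of Gonz\'alez and Qing \cite{GQ}. We then pose and solve the fractional Yamabe problem on a class of complete manifolds that need not have a conformal compactification.

Let $(X^{n+1},g^+)$, $n\ge3$, be asymptotically hyperbolic with conformal infinity $(M,[\hat h])$. Throughout, $\gamma\in(0,1)$, $\omega=|S^n|$, and
$$
\sigma=\frac n2-\gamma,\qquad p=\frac n\sigma=\frac{2n}{n-2\gamma},\qquad \lambda=\sigma(n-\sigma),\qquad d^*_\gamma=\frac{2^{2\gamma-1}\Gamma(\gamma)}{\Gamma(1-\gamma)}.
$$
Scattering theory for the equation $\Delta F+\lambda F=0$ produces the conformal fractional Laplacian $P_\gamma$ on $M$ \cite{GZ}. It is also the Dirichlet-to-Neumann operator of a degenerate elliptic problem \cite{CG}. The $\gamma$-Yamabe problem asks for a minimizer of
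$$
\Lambda_\gamma(M,[\hat h])=\inf_{f>0}\frac{\int_M fP_\gamma f\,dv_{\hat h}}{\|f\|_{L^p}^2}.
$$
For hyperbolic space this constant is $\Lambda_\gamma(S^n)=\omega^{2\gamma/n}\,\Gamma(\frac n2+\gamma)/\Gamma(\frac n2-\gamma)$.

In \cite{GQ} the existence of a minimizer was reduced to the inequality $\Lambda_\gamma(M,[\hat h])<\Lambda_\gamma(S^n)$. Further existence theorems are in \cite{GW,KMW,MN}. The work closest to ours concerns the relative volume
$$
\theta(x)=\lim_{r\to\infty}\frac{|B_r(x)|}{V_H(r)},\qquad \theta(X)=\inf_{x\in X}\theta(x),
$$
where $V_H(r)$ is the volume of a ball of radius $r$ in $\HH$. Dutta and Javaheri \cite{DJ} and Li, Qing and Shi \cite{LQS} bounded $\theta(X)$ from below by the classical Yamabe constant. Wang and Zhou \cite{WZ} proved that
\begin{equation}\label{WZ}
\Lambda_\gamma(M,[\hat h])\le\theta(X)^{2\gamma/n}\Lambda_\gamma(S^n)
\end{equation}
on Poincar\'e--Einstein manifolds whose conformal infinity has nonnegative Yamabe type. Together with \cite{GQ}, this gives minimizers on those manifolds. One-sided comparisons between different orders $\gamma$ were obtained in \cite{Zhou}.

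Two questions arise. The first is whether \eqref{WZ} can be reversed, so that the volume of the interior controls a Sobolev inequality at infinity. The second is whether a compactification is needed at all. It is assumed in all of the work above, and the intrinsic criteria for it in \cite{BG,HQS} require exponential decay of the curvature. See \cite{GMS,BGS} for the difficulties in defining fractional operators on noncompact manifolds.

We will only assume that
\begin{equation}\label{H}\tag{H}
\begin{gathered}
X^{n+1}\text{ is complete, connected and noncompact},\qquad Ric\ge -n,\\
|\partial\Omega|\ge n|\Omega|\quad\text{for every smooth bounded }\Omega\subset X.
\end{gathered}
\end{equation}
A Poincar\'e--Einstein manifold satisfies \eqref{H} exactly when its conformal infinity has nonnegative Yamabe type \cite{Lee,HMR}.

Our starting point is that both terms of the Yamabe quotient can be read off the superlevel sets of a function on $X$. Call $F\in H^1_{loc}(X)$ \emph{admissible} if $(|F|-\delta)_+\in H^1(X)$ for all $\delta>0$. Write $\mu_F(\delta)=|\{|F|>\delta\}|$ and set
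$$
\E_\delta(F)=\int_{\{|F|>\delta\}}\big(|\nabla F|^2-\lambda F^2+n\sigma\delta^2\big),\qquad \V_\delta(F)=n\delta^p\mu_F(\delta).
$$
Under \eqref{H}, we will see that $\E_\delta(F)$ increases to a limit $\E(F)\in[0,\infty]$ as $\delta\to0$. Let $\cH$ be the set of admissible $F$ with $\E(F)<\infty$. For $F\in\cH$ the limit $\V(F)=\lim_{\delta\to0}\V_\delta(F)$ exists as well, and we define
$$
\Lambda_\gamma(X)=\inf\Big\{\frac{d^*_\gamma\,\E(F)}{\V(F)^{2/p}}:\ F\in\cH,\ \V(F)>0\Big\}.
$$

\begin{thm}\label{thm1}
There is $c_n>0$, depending only on $n$, such that for every $X$ satisfying \eqref{H} and every $\gamma\in(0,1)$,
\begin{equation}\label{main}
(1-\gamma)\big(c_n\theta(X)\big)^{2\gamma/n}\ \le\ \frac{\Lambda_\gamma(X)}{\Lambda_\gamma(S^n)}\ \le\ \theta(X)^{2\gamma/n}.
\end{equation}
If $X$ is Poincar\'e--Einstein and $(M,[\hat h])$ has nonnegative Yamabe type, then $\Lambda_\gamma(X)=\Lambda_\gamma(M,[\hat h])$.
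\end{thm}

By Lemma \ref{volume} below, $\theta(X)$ is within a dimensional factor of $\inf_x|B_1(x)|$. So the fractional Sobolev inequality at infinity is quantitatively equivalent to non-collapsing at unit scale, and a lower bound for one order $\gamma$ gives a lower bound for all the others. An analogue is the relation between the Sobolev constant and the asymptotic volume ratio when $Ric\geq0$ \cite{BK}.

\begin{remark}
The factor $1-\gamma$ has the optimal order. Take a Poincar\'e--Einstein manifold with flat conformal infinity, such as the AdS soliton. Then $\theta(X)>0$, while $\int_MP_\gamma1$ is analytic in $\gamma$ and vanishes at $\gamma=1$. In particular the inequality of \cite{DJ,LQS} has no converse.
\end{remark}

There is an operator behind $\Lambda_\gamma(X)$. Fix $o\in X$. From now on, except when $X$ is assumed to be Poincar\'e--Einstein, $M$ denotes the horofunction boundary. This is the compact space of locally uniform limits $b$ of $d(\cdot,y)-d(o,y)$ as $y\to\infty$. Changing $o$ only adds a constant to each $b$.

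\begin{thm}\label{thm2}
Assume \eqref{H} and $\theta(X)>0$. Each $x\in X$ determines a finite measure $\nu_x$ on $M$ and a positive self-adjoint operator $P^x_\gamma$ on $L^2(M,\nu_x)$ with the following properties.
\begin{enumerate}
\item With $w(b)=e^{-\sigma b(x)}$ one has $\nu_x=w^p\nu_o$ and
$$P_\gamma^x\varphi=w^{-\frac{n+2\gamma}{n-2\gamma}}P^o_\gamma(w\varphi).$$
\item The resolvent is compact. The first eigenvalue is simple, and has an eigenfunction bounded below by a positive constant.
\item $\Lambda_\gamma(X)$ is the infimum of $\langle P^x_\gamma f,f\rangle/\|f\|^2_{L^p(\nu_x)}$ over the form domain.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm3}
Assume \eqref{H}. Suppose that $\theta(x)\to1$ as $x\to\infty$ or, more generally, that each set $\{\theta\le1-\epsilon\}$, $\epsilon>0$, is covered by the images of one compact set under isometries of $X$. Then $\theta(X)>0$, and for every $\gamma\in(0,1)$ the constant $\Lambda_\gamma(X)$ is attained by a weak solution of
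$$
P^o_\gamma f=\Lambda_\gamma(X)f^{\frac{n+2\gamma}{n-2\gamma}},\qquad \int_Mf^p\,d\nu_o=1,\qquad \operatorname*{ess\,inf}_M f>0.
$$
\end{thm}

No rate of convergence, upper curvature bound or finiteness of topology is required. The theorem applies to every regular covering of a Poincar\'e--Einstein manifold of nonnegative type. It also applies to certain hyperbolic manifolds whose domain of discontinuity is empty, and which therefore have no conformal infinity in the usual sense.

\begin{remark}
The upper bound in \eqref{main} uses the test function of \cite{WZ}. What is new is the lower bound, even for smooth Poincar\'e--Einstein manifolds, and the theory without compactification. We do not determine the best $c_n$, we do not treat negative Yamabe type, and we make no existence claim without a hypothesis at infinity. In Theorem \ref{thm2} the boundary carries a conformal class of measures, and no smooth structure is asserted.
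\end{remark}

In Section 2 we show that $\E$ is a nonnegative quadratic form. In Section 3 we prove Theorem \ref{thm1} by symmetrization. In Section 4 we construct traces, establish a Hopf type maximum principle and prove Theorem \ref{thm2}. Section 5 contains the proof of Theorem \ref{thm3}, and the last section gives the examples.

\section{The energy on a complete manifold}

We assume \eqref{H} unless stated otherwise. The role of a defining function will be played by a vector field, which comes from the familiar duality between flows and cuts.

\begin{lemma}\label{field}
There is a measurable vector field $Z$ with $|Z|\le1$ such that
\begin{equation}\label{div}
\int_X\langle Z,\nabla\varphi\rangle=-n\int_X\varphi\qquad\text{for all }\varphi\in W^{1,1}(X).
\end{equation}
\end{lemma}

\begin{proof}
The coarea formula gives $n\int|\varphi|\le\int|\nabla\varphi|$ for $\varphi\in C_c^\infty(X)$. Thus $\nabla\varphi\mapsto-n\int\varphi$ is a functional of norm at most one on a subspace of the $L^1$ vector fields. The Hahn--Banach theorem provides $Z$. By completeness, $C_c^\infty(X)$ is dense in $W^{1,1}(X)$.
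\end{proof}

Fix $x\in X$ and write $r=d(x,\cdot)$ and $Z_r=\langle Z,\nabla r\rangle$. For $\xi$ in the unit sphere $S_x\subset T_xX$, let $J_x(r,\xi)$ be the volume density in polar coordinates, taken to be zero beyond the cut locus. By Bishop's theorem $j_x=J_x/\sinh^nr$ is nonincreasing in $r$ and at most one. Put
$$
A(r)=\int_{S_x}J_x(r,\xi)\,d\xi,\qquad V(r)=|B_r(x)|,\qquad A_H=V_H',\qquad \alpha=A/A_H.
$$
Then $\alpha$ decreases to $\theta(x)$, and $\alpha\le V/V_H$.

\begin{lemma}\label{volume}
With $C$ depending only on $n$,
\begin{align}
&\theta(x)\le\alpha(r)\le \frac{V(r)}{V_H(r)}\le(1+Ce^{-2r})\,\theta(x)&&\text{for }r\ge1,\label{vol1}\\
&\int_{\partial B_r(x)}(1-Z_r)=A(r)-nV(r)\le Ce^{(n-2)r}&&\text{for a.e. }r>0.\label{vol2}
\end{align}
\end{lemma}

\begin{proof}
Radial test functions in \eqref{div} give the equality in \eqref{vol2}. Hence $A\ge nV$, and $e^{-nr}V(r)$ increases to $\theta(x)\omega/(n2^n)$. Since $V_H(r)=\omega e^{nr}(1+O(e^{-2r}))/(n2^n)$, we get \eqref{vol1}. Finally, $V\geq\alpha V_H$ gives $A-nV\le\alpha(A_H-nV_H)\le Ce^{(n-2)r}$.
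\end{proof}

Now define the energy density
$$
e(F)=|\nabla F|^2+2\sigma F\langle Z,\nabla F\rangle+\sigma^2F^2=|\nabla F+\sigma FZ|^2+\sigma^2(1-|Z|^2)F^2,
$$
and put $TF=\langle Z,\nabla F\rangle+\sigma F$. Almost everywhere,
\begin{equation}\label{pointwise}
|\nabla F|\le\sigma|F|+e(F)^{1/2},\qquad (TF)^2\le e(F),\qquad e(|F|)=e(F).
\end{equation}

\begin{lemma}\label{energy}
If $F$ is admissible, then
$$\E_\delta(F)=\int_{\{|F|>\delta\}}e(F),\qquad \E(F)=\int_Xe(F).$$
The set $\cH$ is a vector lattice, and it contains $F_x=e^{-\sigma d(x,\cdot)}$ for every $x\in X$.
\end{lemma}

\begin{proof}
The first formula is \eqref{div} with $\varphi=(F^2-\delta^2)_+$, and the second follows by monotone convergence. In view of \eqref{pointwise}, a function $F\in H^1_{loc}$ belongs to $\cH$ if and only if three conditions hold: $\int e(F)<\infty$, $\mu_F(\delta)<\infty$ for all $\delta>0$, and $F\in L^2(E)$ whenever $|E|<\infty$. They are preserved by linear combinations and absolute values.

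Lastly, $e(F_x)=2\sigma^2e^{-2\sigma r}(1-Z_r)$. By \eqref{vol2} its integral is at most $C\int_0^\infty e^{(2\gamma-2)r}dr$, which is finite because $\gamma<1$.
\end{proof}

Thus $\E$ is a nonnegative quadratic form on $\cH$, and by its definition it does not depend on the choice of $Z$. We write $\E(F,G)=\int e(F,G)$ for the bilinear form.

We end this section with hyperbolic space. We use the sharp trace inequality
$$
d_\gamma^*\int_{\mathbb R^{n+1}_+}y^{1-2\gamma}|\nabla U|^2\,dz\,dy\ \ge\ \Lambda_\gamma(S^n)\,\|U(\cdot,0)\|_{L^p}^2,
$$
in which equality holds for the Poisson extension $U_1$ of $(1+|z|^2)^{-\sigma}$; see \cite{Lieb} and \cite[Section 5]{GQ}.

\begin{lemma}\label{hyp}
On $\HH$, let $G\in\cH$ be continuous and radial, with $e^{\sigma r}G\to c>0$ as $r\to\infty$. Then
$$\V(G)=2^{-n}\omega c^p,\qquad d^*_\gamma\E(G)\ge\Lambda_\gamma(S^n)\V(G)^{2/p}.$$
Equality holds for a positive decreasing function $\Phi(r)$ of this kind which solves $\Delta\Phi+\lambda\Phi=0$.
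\end{lemma}

\begin{proof}
The value of $\V(G)$ follows from the growth of $V_H$. In the upper half-space take $Z=-y\partial_y$, measure $r$ from $(0,1)$, and write $G=y^\sigma U$. Then $\E(G)=\int y^{1-2\gamma}|\nabla U|^2dz\,dy$. Since $2y\cosh r=1+|z|^2+y^2$, we have $U(z,0)=c(1+|z|^2)^{-\sigma}$, so that $\int U(z,0)^pdz=\V(G)$. Also $U=O((1+|z|^2+y^2)^{-\sigma})$, so a cutoff at infinity changes the energy arbitrarily little, and the trace inequality applies.

The function $\Phi=y^\sigma U_1$ is the Poisson transform of a constant on the round sphere. It is therefore positive and radial, and it solves the equation. It decreases because $(A_H\Phi')'=-\lambda A_H\Phi$.
\end{proof}

\section{Trace inequalities and relative volume}

We use the P\'olya--Szeg\H{o} principle in its standard comparison form (see \cite{BM}). Let $\sA>0$ be continuous on $(r_0,\infty)$, $r_0\geq-\infty$, with $\sV(r)=\int_{r_0}^r\sA$ finite and unbounded. Suppose that every smooth bounded set in $X$ of volume $\sV(r)$ has perimeter at least $\sA(r)$. For $0\le v\in H^1(X)$, let $v^*$ be the nonincreasing function on $((r_0,\infty),\sA\,dr)$ with the same distribution as $v$. Then $v^*$ is locally absolutely continuous and $\int (v^{*\prime})^2\sA\,dr\le\int_X|\nabla v|^2$.

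Apply this to $v=(|F|-\delta)_+$ with $F\in\cH$. Write $F^*$ for the rearrangement of $|F|$, and $\zeta=n\sV/\sA$. Since $(\sA\zeta)'=n\sA$, we may integrate by parts as in Lemma \ref{energy}. The boundary term at $r_0$ vanishes, because $\sV(r)F^*(r)^2\le\int_{r_0}^r(F^*)^2\sA$. In the two models below $\zeta\le1$, so letting $\delta\to0$ gives
\begin{equation}\label{PS}
\E(F)\ge\int_{r_0}^\infty\Big[(F^{*\prime}+\sigma\zeta F^*)^2+\sigma^2(1-\zeta^2)(F^*)^2\Big]\sA\,dr.
\end{equation}

\begin{lemma}\label{tail}
For $F\in\cH$ the limit $\V(F)$ exists and is finite. Moreover, for each $E_0>0$:
\begin{enumerate}
\item if $\E(F_j)\leq E_0$ and $\mu_{F_j}(\delta)\to0$ for every $\delta>0$, then $\V(F_j)\to0$;
\item $\V_\delta(F)\to1$ as $\delta\to0$, uniformly over all $F$ with $\V(F)=1$ and $\E(F)\le E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{H} we may take $\sA=e^{nr}$ on $\mathbb R$, so that $\zeta=1$. With $W=e^{\sigma r}F^*$, inequality \eqref{PS} reads $\int e^{2\gamma r}(W')^2dr\le\E(F)$. Hence $W(\infty)$ exists, and
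\begin{equation}\label{rate}
|W(r)-W(\infty)|\le e^{-\gamma r}\big(\E(F)/2\gamma\big)^{1/2}.
\end{equation}
If $\mu_F(\delta)>0$, define $r_\delta$ by $e^{nr_\delta}=n\mu_F(\delta)$. Then $F^*(r_\delta)=\delta$ and $\V_\delta(F)=W(r_\delta)^p$. As $\delta\to0$, either $r_\delta\to\infty$ or $F^*$ vanishes for large $r$. In both cases $\V(F)=W(\infty)^p$.

In case 1 we have $W_j(r)\to0$ for each $r$, and \eqref{rate} gives the claim. In case 2 we have $F^*(r)=e^{-\sigma r}(1+O(e^{-\gamma r}))$ uniformly. So $r_\delta\to\infty$ and $W(r_\delta)\to1$ uniformly.
\end{proof}

Since $\mu_{F+G}(\delta)\le\mu_F((1-t)\delta)+\mu_G(t\delta)$, we also have
\begin{equation}\label{triangle}
\V(F+G)\le(1-t)^{-p}\V(F)+t^{-p}\V(G),\qquad 0<t<1.
\end{equation}

\begin{proof}[Proof of the lower bound in \eqref{main}]
We may assume $\theta=\theta(X)>0$.

\smallskip\noindent\emph{Step 1: Isoperimetry.} We claim that
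\begin{equation}\label{iso}
|\partial\Omega|\ge A_0^{\frac1{n+1}}\big(n|\Omega|\big)^{\frac n{n+1}},\qquad A_0=c(n)\,\theta.
\end{equation}
Let $\varphi_t(x)$ be the mean of $\varphi$ on $B_t(x)$. When $Ric\geq-n$ one has $\|\varphi-\varphi_t\|_{L^1}\le C(n)t\|\nabla\varphi\|_{L^1}$ for $t\le1$, by Buser's Poincar\'e inequality and local doubling \cite{Buser}. We argue as in \cite{CSC}. Every ball satisfies $|B_t(x)|\ge\theta V_H(t)\ge c_1\theta t^{n+1}$, with $c_1=\omega/(n+1)$. If $2|\Omega|\le c_1\theta$, choose $t\le1$ with $c_1\theta t^{n+1}=2|\Omega|$. The means of $1_\Omega$ are then at most $1/2$, so $|\Omega|/2\le Ct|\partial\Omega|$, which is \eqref{iso}. For larger sets \eqref{iso} follows from \eqref{H}.

\smallskip\noindent\emph{Step 2: The one-dimensional estimate.} By \eqref{iso} and \eqref{H}, we may use \eqref{PS} with
$$
\sA=A_0\zeta^n,\quad \zeta=1+\tfrac{nr}{n+1}\quad\big(-\tfrac{n+1}n<r\le0\big),\qquad\quad
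\sA=A_0e^{nr},\quad\zeta=1\quad(r\ge0).
$$
The set $\{r<0\}$ has measure $A_0/n$, and the mean of $1-\zeta^2$ on it is $2/(n+3)$. Both $1-\zeta^2$ and $F^*$ are nonincreasing. With $W=e^{\sigma r}F^*$, Chebyshev's integral inequality therefore gives
\begin{equation}\label{oneD}
\E(F)\ge\frac{2\sigma^2}{n+3}\int_{r<0}(F^*)^2\sA\,dr+A_0\int_0^\infty e^{2\gamma r}(W')^2dr.
\end{equation}
Note that $2\sigma^2/(n(n+3))\ge1/36$. So, for $0\le r\le\infty$,
\begin{equation}\label{Wbound}
\E(F)\ge\frac{A_0}{36}W(0)^2+2\gamma A_0\big(W(r)-W(0)\big)^2\ge\frac{2\gamma A_0}{1+72\gamma}W(r)^2.
\end{equation}
In this model $\V(F)=A_0W(\infty)^p$, and $1-2/p=2\gamma/n$. Consequently
$$
\frac{\Lambda_\gamma(X)}{\Lambda_\gamma(S^n)}\ge(1-\gamma)\Big(\frac{A_0}\omega\Big)^{2\gamma/n}\cdot
\frac{4^\gamma\,\Gamma(1+\gamma)\,\Gamma(\frac n2-\gamma)}{(1+72\gamma)\,\Gamma(2-\gamma)\,\Gamma(\frac n2+\gamma)}.
$$
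The last factor is smooth and positive for $\gamma\in[0,1]$, and equals one at $\gamma=0$. Hence it is at least $e^{-C(n)\gamma}$, which completes the proof.
\end{proof}

The same estimates give the functional setting for the next sections.

\begin{lemma}\label{hilbert}
If $\theta(X)>0$, then $(\cH,\E)$ is a Hilbert space which embeds continuously in $H^1_{loc}(X)$, and $\V$ is continuous on it.
\end{lemma}

\begin{proof}
From \eqref{oneD} and \eqref{Wbound}, with $C=C(n,\gamma,\theta(X))$,
\begin{equation}\label{coercive}
\int_EF^2\le C(1+|E|)\,\E(F),\qquad \mu_F(\delta)\le C+C\delta^{-p}\E(F)^{p/2}.
\end{equation}
By \eqref{pointwise}, a Cauchy sequence converges in $H^1_{loc}$. Fatou's lemma shows that the limit satisfies the three conditions in the proof of Lemma \ref{energy}, and that the convergence holds in $\cH$. The continuity of $\V$ follows from \eqref{triangle} and $\V\leq C\E^{p/2}$.
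\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{main}]
Following \cite{WZ}, fix $x$ and take $F=\Phi(d(x,\cdot))$. The function $q=\Phi\Phi'A_H$ satisfies $q\le0$, $q(0)=0$ and $q'=((\Phi')^2-\lambda\Phi^2)A_H$. For $\delta=\Phi(R)$,
$$
\E_\delta(F)=\int_0^R\alpha\,q'\,dr+n\sigma\delta^2V(R).
$$
The function $\alpha-\theta(x)$ is nonnegative and nonincreasing, so $\int_0^R(\alpha-\theta(x))q'\,dr\le0$. By \eqref{vol1}, $\delta^2(V(R)-\theta(x)V_H(R))=O(e^{(2\gamma-2)R})$. Letting $R\to\infty$, we find
$$
\E(F)\le\theta(x)\,\E_{\HH}(\Phi),\qquad \V(F)=\theta(x)\,\V_{\HH}(\Phi).
$$
Here $\theta(x)>0$ by \eqref{vol1}. Apply Lemma \ref{hyp} and take the infimum over $x$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
Let $X$ be Poincar\'e--Einstein, let $\hat h$ have nonnegative scalar curvature, and let $\rho$ be its geodesic defining function. Lee's eigenfunction \cite{Lee} is a positive solution of $\Delta u=(n+1)u$ for which $m=u^2-|\nabla u|^2$ is bounded and nonnegative. Both $\rho u-1$ and its $g^+$-gradient are $O(\rho^2)$.

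The field $Y=\nabla\log u$ satisfies $|Y|^2=1-m/u^2$ and $\dv Y=n+m/u^2$. So \eqref{H} holds, and $\theta(X)>0$ by \eqref{vol1} and bounded geometry. Put $y=1/u$ and $\bar g=y^2g^+$. Repeating the integration by parts of Lemma \ref{energy} with $Y$ in place of $Z$, we get, for admissible $F=y^\sigma U$,
\begin{equation}\label{smooth}
\E(F)=\int_Xy^{1-2\gamma}\big(|\nabla U|_{\bar g}^2+\sigma(\sigma+1)mU^2\big)\,dv_{\bar g}.
\end{equation}
The Euler--Lagrange equation of this nonnegative form is $\Delta F+\lambda F=0$. Since $y=\rho(1+O(\rho^2))$, its solution with smooth boundary value $f$ satisfies $P_\gamma f=-d_\gamma^*\lim y^{1-2\gamma}\partial_yU$ \cite{CG}. For that solution $d^*_\gamma\E(F)=\int_MfP_\gamma f$. As in \cite[Section 4]{GQ}, it follows that $\Lambda_\gamma(M,[\hat h])$ is the infimum of $d_\gamma^*\E(y^\sigma U)/\|U\|_{L^p(M)}^2$ over $U\in C^\infty(\bar X)$.

For such $U$, integration in $\rho$ shows that $\V(y^\sigma U)=\int_M|U|^pdv_{\hat h}$. Conversely, if $y^\sigma U\in\cH$, then \eqref{smooth} and integration in the normal direction give $U\in W^{1,2}(X,y^{1-2\gamma})$, a space in which $C^\infty(\bar X)$ is dense. So the functions $y^\sigma U$ with $U$ smooth are dense in $\cH$, and Lemma \ref{hilbert} gives $\Lambda_\gamma(X)=\Lambda_\gamma(M,[\hat h])$.
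\end{proof}

\section{Conformal fractional Laplacians at infinity}

Let $r=d(o,\cdot)$ and define
$$d\nu_o=2^{-n}j_o(\infty,\xi)\,d\xi\quad\text{on }S_o.$$
This measure is carried by the directions of rays, and its mass is $2^{-n}\omega\theta(o)$. We will see that it is a conformal density of dimension $n$ in the sense of Patterson and Sullivan. For related measures on horofunction boundaries, see \cite{LW}.

\begin{prop}\label{trace}
For $F\in\cH$ the limit
$$\tr_oF(\xi)=\lim_{r\to\infty}e^{\sigma r}F(\exp_or\xi)$$
exists for $\nu_o$-a.e.\ $\xi$, and $\V(F)=\int|\tr_oF|^p\,d\nu_o$.
\end{prop}

\begin{proof}
We use a representative of $F$ that is locally absolutely continuous on almost every minimizing radial geodesic. Treating $F_+$ and $F_-$ separately, we may assume $F\ge0$. Put $U=e^{\sigma r}F$.

Suppose first that $U\le k$. Then
$$
e^{-\sigma r}\partial_rU=\langle\nabla F+\sigma FZ,\nabla r\rangle+\sigma F(1-Z_r)
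$$
belongs to $L^2(X)$, because $F_o^2(1-Z_r)$ is integrable. Since $J_o\ge j_o(\infty,\xi)\sinh^nr$, we get $\int_1^\infty e^{2\gamma r}(\partial_rU)^2dr<\infty$ along $\nu_o$-a.e.\ ray. So $U$ has a limit $f(\xi)$ there. Next,
$$
\V_\delta(F)=\int_{S_o}\Big[n\delta^p\int_0^\infty1_{\{U>\delta e^{\sigma r}\}}J_o\,dr\Big]d\xi.
$$
The bracket is at most $k^p$. It tends to $2^{-n}j_o(\infty,\xi)f(\xi)^p$ almost everywhere, where this is read as zero if $j_o(\infty,\xi)=0$. Dominated convergence proves the formula in this case.

In general, apply this to $\min(F,kF_o)$. We find that $f=\lim U\in[0,\infty]$ exists almost everywhere, and that
$$\int\min(f,k)^pd\nu_o=\V(\min(F,kF_o))\le\V(F).$$
By \eqref{triangle}, it remains to show that $\V(G_k)\to0$, where $G_k=(F-kF_o)_+$. Taking $\varphi=(\min(G_k,1)^p-\delta^p)_+$ in \eqref{div} gives
$$
\V_\delta(G_k)=n\mu_{G_k}(1)+p\int_{\{\delta<G_k\le1\}}G_k^{p-1}\,TG_k.
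$$
Now $TF_o=\sigma F_o(1-Z_r)\ge0$, so $TG_k\le TF\le e(F)^{1/2}$ where $G_k>0$. Hence
$$
\V(G_k)\le n\mu_{G_k}(1)+p\int_X\min(G_k,1)^{p-1}e(F)^{1/2}.
$$
Lemma \ref{tail} gives $\mu_F(t)=O(t^{-p})$ as $t\to0$. As $p>2$, it follows that $\min(F,1)^{p-1}\in L^2(X)$. Since $G_k\le F$ and $G_k\downarrow0$, both terms tend to zero.
\end{proof}

A ray $\xi$ has the Busemann function $b_\xi(x)=\lim_{r\to\infty}(d(x,\exp_or\xi)-r)$, which is a point of $M$. Clearly $\tr_oF_x(\xi)=e^{-\sigma b_\xi(x)}$.

\begin{lemma}\label{inj}
The Borel map $\xi\mapsto b_\xi$ is injective on a set of full $\nu_o$-measure.
\end{lemma}

\begin{proof}
By Proposition \ref{trace},
$$\Theta(x):=2^{-n}\omega\theta(x)=\V(F_x)=\int e^{-nb_\eta(x)}d\nu_o(\eta).$$
We first show that $\Theta\in C^1(X)$. It is the limit, as $R\to\infty$, of $\Theta_R(x)=n\int_R^{R+1}e^{-nr}|B_r(x)|\,dr$. This has the form $\int_X\chi_R(d(x,y))\,dy$ with $\chi_R$ Lipschitz, piecewise smooth and of bounded support. Cut loci and distance spheres are null sets, so dominated convergence shows that $\Theta_R\in C^1$ and
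$$
\nabla\Theta_R(x)=n\int_R^{R+1}\int_{S_x}e^{-nr}J_x(r,\xi)\,\xi\,d\xi\,dr.
$$
By \eqref{vol1} and the monotonicity of $j_x$, we have $\int_{S_x}|e^{-nr}J_x-2^{-n}j_x(\infty,\cdot)|\le Ce^{-2r}$. So the gradients converge uniformly, and $\Theta\in C^1$.

Fix $v\in S_o$ and put $x_t=\exp_otv$. Fix $\epsilon>0$ smaller than the injectivity radius at $o$. For small $|t|$, uniformly over rays $\xi$,
$$b_\xi(x_t)\le d(x_t,\exp_o\epsilon\xi)-\epsilon\le-t\langle v,\xi\rangle+Ct^2.$$
If $b_\xi=b_\eta$ and $t>0$, it follows that
$$
D_t(\eta):=t^{-1}\big(e^{-nb_\eta(x_t)}+e^{-nb_\eta(x_{-t})}-2\big)\ge n\langle v,\xi-\eta\rangle-Ct.
$$
In particular $D_t\ge-Ct$. Also $\int D_t\,d\nu_o\to0$, since $\Theta$ is differentiable at $o$. Fatou's lemma gives $\liminf_kD_{1/k}(\eta)=0$ for a.e.\ $\eta$. Letting $v$ run through a basis and its negatives, we see that for a.e.\ $\eta$ the equality $b_\xi=b_\eta$ forces $\xi=\eta$.
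\end{proof}

We may therefore regard $\nu_o$ as a measure on $M$, and traces as elements of $L^p(M,\nu_o)$. The same holds for any base point.

\begin{lemma}\label{covariance}
Traces are dense in $L^p(M,\nu_o)$. For $x\in X$ and $w(b)=e^{-\sigma b(x)}$, one has $\nu_x=w^p\nu_o$ and $\tr_xF=w^{-1}\tr_oF$.
\end{lemma}

\begin{proof}
Let $\mathcal L\subset\cH$ be the vector lattice generated by the functions $F_z$, $z\in X$. The traces of its elements are the corresponding lattice expressions in the functions $b\mapsto e^{-\sigma b(z)}$. These include the constants and separate the points of $M$. By the lattice form of the Stone--Weierstrass theorem, they are dense in $C(M)$.

We have $\tr_xF_z=e^{-\sigma(b(z)-b(x))}$, so $\tr_xG=w^{-1}\tr_oG$ for $G\in\mathcal L$. As $\V$ involves no base point, Proposition \ref{trace} gives $\int|g|^pw^{-p}d\nu_x=\int|g|^pd\nu_o$ for a dense set of $g\in C(M)$. Thus $\nu_x=w^p\nu_o$. For general $F$, choose $G_k\in\mathcal L$ with $\tr_oG_k\to\tr_oF$ in $L^p$. Then $\V(F-G_k)\to0$, so $\tr_xG_k\to\tr_xF$ as well.
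\end{proof}

For the rest of the section assume $\theta(X)>0$. The next statement replaces the Hopf lemma of \cite{GQ}.

\begin{prop}\label{hopf}
Let $F\in\cH$ be a positive solution of $\Delta F+\lambda F=0$ such that $\E(F,G)\ge0$ whenever $0\le G\in\cH$. Then $F\ge ce^{-\sigma r}$ for some $c>0$. In particular $\tr_oF\ge c$.
\end{prop}

\begin{proof}
Fix $\beta\in(2\gamma,2)$ and let $\psi=e^{-\sigma r}+e^{-(\sigma+\beta)r}$. The second summand is in $H^1(X)$, so $\psi\in\cH$. We have
$$
\psi''+n\coth r\,\psi'+\lambda\psi=\beta(\beta-2\gamma)e^{-(\sigma+\beta)r}+O(e^{-(\sigma+2)r}).
$$
Since $\psi'<0$, Laplacian comparison gives $\Delta\psi+\lambda\psi\ge0$ weakly outside some ball $B_R(o)$. Choose $c>0$ with $c\psi<F$ on $B_{R+1}(o)$, and put $G=(c\psi-F)_+$. If $\chi(r)\geq0$ is a nonincreasing cutoff function, \eqref{div} gives
$$
\int\chi\,e(\psi,G)=\int\big(\langle\nabla\psi,\nabla(\chi G)\rangle-\lambda\psi\chi G\big)-\int\chi'G\,(\psi'+\sigma\psi Z_r).
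$$
The first term is nonpositive. So is the second, because $\chi'\le0$ and $\psi'+\sigma\psi\le0$. Letting $\chi\uparrow1$, we get $\E(\psi,G)\le0$. Therefore $\E(G)=\E(c\psi-F,G)\le0$, and $G=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm1} and Proposition \ref{trace}, the map $\tr_o:\cH\to L^p(M,\nu_o)$ is bounded. Each $f$ in its range has a unique preimage $F$ of least energy, namely the one orthogonal to the kernel. We call it the \emph{extension} of $f$, and set $Q(f)=d^*_\gamma\E(F)$. Then $Q$ is a closed, densely defined, positive form on $L^2(M,\nu_o)$. Let $P^o_\gamma$ be its operator, and define $P_\gamma^x$ in the same way. Property 1 follows from Lemma \ref{covariance}, and property 3 from Proposition \ref{trace}.

Suppose $F_j\rightharpoonup0$ in $\cH$. The functions $G_j=\min(|F_j|,F_o)$ have bounded energy. The sets $\{F_o>\delta\}$ are bounded, so $\mu_{G_j}(\delta)\to0$ by Rellich's theorem. Lemma \ref{tail} gives $\int\min(|\tr_oF_j|,1)^pd\nu_o\to0$. The traces are bounded in $L^p$ and $p>2$, so they tend to zero in $L^2$. Thus $\tr_o:\cH\to L^2$ is compact, and so is the resolvent.

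An extension is orthogonal to $C_c^\infty(X)$, and hence solves $\Delta F+\lambda F=0$. If $0\le f\not\equiv0$, then $|F|$ has the same trace and energy as $F$. So $F\ge0$, and $F>0$ by the strong maximum principle. If $f$ is a first eigenfunction, then so is $|f|$, and therefore $f_+$ and $f_-$ lie in the first eigenspace. By Proposition \ref{hopf}, each of them is either zero or bounded below by a positive constant. Two first eigenfunctions thus cannot be orthogonal, which proves property 2.
\end{proof}

\section{Existence of minimizers}

In this section we prove Theorem \ref{thm3}. As in the classical Yamabe problem, we show that compactness can only be lost at the level of the sphere. The analysis takes place at unit scale in the interior, since there are no boundary coordinates in which to rescale. We use three known facts about complete manifolds with $Ric\ge-n$.

\begin{itemize}
\item[(a)] A positive solution of $\Delta F+\lambda F=0$ satisfies $|\nabla\log F|\le n$ \cite[Theorem 6.1]{Li}.
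\item[(b)] If $|B_r(x_j)|/V_H(r)\to1$ for all $r$, then $(X,x_j)$ with its volume measure converges to $\HH$ in the pointed measured Gromov--Hausdorff sense \cite{CC1,CC2}.
\item[(c)] Along such a sequence, the Dirichlet integral is lower semicontinuous under $L^2$ convergence of functions \cite{GiMoSa}.
\end{itemize}

By hypothesis and \eqref{vol1}, $\theta(X)>0$. If $\theta(X)=1$, then $X=\HH$ by Bishop's theorem, and $\Phi$ is a minimizer. In that case we go directly to Step 3. Otherwise Theorem \ref{thm1} gives
\begin{equation}\label{strict}
0<\Lambda:=\Lambda_\gamma(X)<\Lambda_\gamma(S^n).
\end{equation}
Take $f_j\ge0$ with $\|f_j\|_{L^p}=1$ and $Q(f_j)\to\Lambda$, and let $F_j>0$ be their extensions. By (a) and \eqref{coercive} on unit balls, the $F_j$ are uniformly bounded and uniformly Lipschitz.

\medskip\noindent\emph{Step 1: There are $\delta,\epsilon>0$ and, along a subsequence, points $x_j$ with $F_j(x_j)>\delta$ and $\theta(x_j)\le1-\epsilon$.}

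Suppose not. Then $\inf_{\{F_j>\delta\}}\theta\to1$ for each $\delta>0$. Fix a small $\delta$ and put $v_j=(F_j-\delta)_+$.

Choose a maximal $2$-separated subset of $\{F_j>\delta\}$. The unit balls around its points are disjoint and have volume at least $\theta(X)V_H(1)$. By (a) they lie in $\{F_j>e^{-n}\delta\}$, whose volume is bounded uniformly in $j$ by Lemma \ref{tail}. So the number of points is bounded. After passing to a subsequence, the support of $v_j$ is contained in balls $B_L(x_j^1),\dots,B_L(x_j^k)$, where $k$ and $L$ are fixed, the distances between centers tend to infinity, and $\theta(x_j^i)\to1$.

By (b) and the Arzel\`a--Ascoli theorem, near each center $v_j$ subconverges uniformly to a compactly supported Lipschitz function on $\HH$. Move these $k$ functions by isometries until their supports are disjoint, and let $v$ be their sum. By (b) and (c),
$$
\int|\nabla v|^2\le\liminf\int|\nabla v_j|^2,\qquad \int\phi(v)=\lim\int\phi(v_j)
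$$
for every continuous $\phi$ with $\phi(0)=0$. In particular, for $\delta'>\delta$,
\begin{equation}\label{support}
\limsup\mu_{F_j}(\delta')\le|\{v>0\}|\le\liminf\mu_{F_j}(\delta).
\end{equation}
Define $R$ by $V_H(R)=|\{v>0\}|$, and let $v^*$ be the symmetric decreasing rearrangement of $v$ in $\HH$. Set
$$
G=\delta+v^*\quad\text{for }r\le R,\qquad G=\delta e^{-\sigma(r-R)}\quad\text{for }r\ge R.
$$
We can write
$$
\E_\delta(F_j)=\int|\nabla v_j|^2-\lambda\int(v_j^2+2\delta v_j)+\sigma^2\delta^2|\{v_j>0\}|,
$$
and likewise for $G$. Hence $\E_\delta(G)\le\liminf\E_\delta(F_j)\le\Lambda/d_\gamma^*$. By \eqref{vol2}, the rest of the energy of $G$ is
$$
\int_{r>R}e(G)=2\sigma^2\int_{r>R}G^2(1-Z_r)\le C(n,\gamma)\,\delta^2e^{(n-2)R}.
$$

Now let $\delta\to0$. By \eqref{support} and part 2 of Lemma \ref{tail}, $n\delta^pV_H(R)\to1$. Thus $R\to\infty$ and $\V(G)=2^{-n}\omega(\delta e^{\sigma R})^p\to1$. The last display is then $O(e^{(2\gamma-2)R})$, which tends to zero. Lemma \ref{hyp} gives $\Lambda_\gamma(S^n)\le\Lambda$, contradicting \eqref{strict}.

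\medskip\noindent\emph{Step 2: Convergence.}

Isometries preserve $\E$ and $\V$, so they take extensions to extensions. By the hypothesis of the theorem, we may assume that the points $x_j$ stay in a compact set. Pass to a weak limit $F$ in $\cH$. By (a), $F\ne0$. It is orthogonal to the kernel of $\tr_o$, so $f=\tr_oF\ne0$.

The trace is compact into $L^2$, so we may assume that $f_j\to f$ almost everywhere. Put $t=\|f\|_{L^p}^p\in(0,1]$. The Brezis--Lieb lemma \cite{BL} gives $\|f_j-f\|_{L^p}^p\to1-t$. Therefore
$$
\Lambda=Q(f)+\lim Q(f_j-f)\ge\Lambda\big(t^{2/p}+(1-t)^{2/p}\big).
$$
Since $\Lambda>0$ and $p>2$, we must have $t=1$, and $f$ is a minimizer.

\medskip\noindent\emph{Step 3: Positivity.}

Let $f\geq0$ be a minimizer with $\|f\|_{L^p}=1$. Its extension $F$ satisfies
$$
d^*_\gamma\E(F,G)=\Lambda_\gamma(X)\int_Mf^{p-1}\tr_oG\,d\nu_o\qquad\text{for all }G\in\cH.
$$
This is the weak form of the equation in Theorem \ref{thm3}. Proposition \ref{hopf} gives $f\ge c>0$. \qed

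\section{Examples}

\subsection{Coverings}

Let $X$ be Poincar\'e--Einstein of nonnegative type. Balls of any fixed radius become hyperbolic as their centers go to infinity, so $\theta(x)\to1$ by \eqref{vol1}. Let $\tilde X$ be a connected regular covering, possibly infinite. The field $\nabla\log u$ of Section 3 lifts, so $\tilde X$ satisfies \eqref{H}. A ball in $\tilde X$ has at least the volume of its image, and hence $\{\theta\le1-\epsilon\}\subset\tilde X$ lies over a compact subset of $X$. Theorem \ref{thm3} therefore applies, with the deck transformations as isometries.

\subsection{Empty domain of discontinuity}

The following construction is in the spirit of Patterson's groups of the first kind with small critical exponent \cite{Pat}.

\begin{prop}
For each $n\ge3$ there is a hyperbolic manifold $X=\HH/\Gamma$ which satisfies \eqref{H} and $\theta(x)\to1$ as $x\to\infty$, and for which the limit set of $\Gamma$ is all of $S^n$.
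\end{prop}

\begin{proof}
Let $\kappa=(n-2)/4$, and take $L$ so large that $2\sum_{i\ge1}e^{-\kappa Li}\le1/2$. Choose disjoint closed round balls $D_i^\pm\subset S^n$, $i\geq1$, with dense union, whose boundary spheres span hyperplanes $H_i^\pm$. We require two distinct hyperplanes with indices $i$ and $k$ to be at distance at least $L\max(i,k)$. This can be arranged inductively by taking each new pair of balls small enough.

Let $g_i$ be a M\"obius transformation taking the exterior of $D_i^-$ onto the interior of $D_i^+$. The hyperplanes are uniformly separated. So the $g_i$ freely generate a discrete group $\Gamma$, and the region $\Pi$ between the hyperplanes is a fundamental polyhedron. Put $\Gamma_k=\langle g_1,\dots,g_k\rangle$ and $X_k=\HH/\Gamma_k$.

Fix $o$ in the interior of $\Pi$. If $g$ has word length $\ell$, the segment from $o$ to $go$ crosses $\ell$ walls of the tiling. Between consecutive crossings it joins two distinct faces of a copy of $\Pi$. For each face $H$ we have $\sum_{H'\ne H}e^{-\kappa d(H,H')}\le1/2$. Summing over $\ell$, we see that the Poincar\'e series of $\Gamma_k$ converges at $\kappa<n/2-1$. By Nayatani's theorem \cite{Nay}, the conformal infinity of the convex cocompact manifold $X_k$ then has positive Yamabe type. So $X_k$ satisfies \eqref{H}. Every compact subset of $X$ embeds isometrically in some $X_k$, and thus $X$ satisfies \eqref{H} too.

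Given $R$, choose $k$ with $Lk>2R$. Suppose that $x$ is interior to $\Pi$ and that $d(x,gx)\le2R$ with $g\ne1$. If the segment from $x$ to $gx$ crossed a wall of index $i>k$, it could cross no other wall. Then $g=g_i^{\pm1}$ and $d(H_i^+,H_i^-)\le2R$, which is false. Hence $g\in\Gamma_k$. The injectivity radius of $X_k$ tends to infinity at infinity, so $x$ lies in a compact set depending only on $R$. Outside the image of this set $|B_R(x)|=V_H(R)$, and \eqref{vol1} shows that $\theta(x)\to1$.

Finally, let $K$ be the complement in $S^n$ of the interiors of the $D_i^\pm$. By density, every neighborhood of a point of $K$ meets infinitely many of these balls. Their radii tend to zero and each contains a fixed point of a generator, so $K$ lies in the limit set. A point outside $\Gamma K$ lies in an infinite nested sequence of translates of the balls. These shrink to that point, which is therefore a limit point as well.
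\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BG} E. Bahuaud and R. Gicquaud. Conformal compactification of asymptotically locally hyperbolic metrics. arXiv:0811.4184.

\bibitem{BK} Z. Balogh and A. Krist\'aly. Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature. \emph{Math. Ann.} 385 (2023).

\bibitem{BGS} V. Banica, M. d. M. Gonz\'alez and M. S\'aez. Some constructions for the fractional Laplacian on noncompact manifolds. arXiv:1212.3109.

\bibitem{BM} P. B\'erard and D. Meyer. In\'egalit\'es isop\'erim\'etriques et applications. \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982).

\bibitem{BL} H. Brezis and E. Lieb. A relation between pointwise convergence of functions and convergence of functionals. \emph{Proc. Amer. Math. Soc.} 88 (1983).

\bibitem{Buser} P. Buser. A note on the isoperimetric constant. \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982).

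\bibitem{CG} S.-Y. A. Chang and M. d. M. Gonz\'alez. Fractional Laplacian in conformal geometry. \emph{Adv. Math.} 226 (2011).

\bibitem{CC1} J. Cheeger and T. Colding. Lower bounds on Ricci curvature and the almost rigidity of warped products. \emph{Ann. of Math.} 144 (1996).

\bibitem{CC2} J. Cheeger and T. Colding. On the structure of spaces with Ricci curvature bounded below, I. \emph{J. Differential Geom.} 46 (1997).

\bibitem{CSC} T. Coulhon and L. Saloff-Coste. Isop\'erim\'etrie pour les groupes et les vari\'et\'es. \emph{Rev. Mat. Iberoamericana} 9 (1993).

\bibitem{DJ} S. Dutta and M. Javaheri. Rigidity of conformally compact manifolds with the round sphere as the conformal infinity. \emph{Adv. Math.} 224 (2010).

\bibitem{GiMoSa} N. Gigli, A. Mondino and G. Savar\'e. Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows. \emph{Proc. Lond. Math. Soc.} 111 (2015).

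\bibitem{GMS} M. d. M. Gonz\'alez, R. Mazzeo and Y. Sire. Singular solutions of fractional order conformal Laplacians. arXiv:0911.1030.

\bibitem{GQ} M. d. M. Gonz\'alez and J. Qing. Fractional conformal Laplacians and fractional Yamabe problems. \emph{Anal. PDE} 6 (2013). arXiv:1012.0579.

\bibitem{GW} M. d. M. Gonz\'alez and M. Wang. Further results on the fractional Yamabe problem: the umbilic case. arXiv:1503.02862.

\bibitem{GZ} C. R. Graham and M. Zworski. Scattering matrix in conformal geometry. \emph{Invent. Math.} 152 (2003).

\bibitem{HMR} O. Hijazi, S. Montiel and S. Raulot. The Cheeger constant of an asymptotically locally hyperbolic manifold and the Yamabe type of its conformal infinity. arXiv:1909.04902.

\bibitem{HQS} X. Hu, J. Qing and Y. Shi. Regularity and rigidity of asymptotically hyperbolic manifolds. arXiv:0910.2060.

\bibitem{KMW} S. Kim, M. Musso and J. Wei. Existence theorems of the fractional Yamabe problem. arXiv:1603.06617.

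\bibitem{LW} F. Ledrappier and X. Wang. An integral formula for the volume entropy with applications to rigidity. \emph{J. Differential Geom.} 85 (2010).

\bibitem{Lee} J. M. Lee. The spectrum of an asymptotically hyperbolic Einstein manifold. \emph{Comm. Anal. Geom.} 3 (1995).

\bibitem{LQS} G. Li, J. Qing and Y. Shi. Gap phenomena and curvature estimates for conformally compact Einstein manifolds. \emph{Trans. Amer. Math. Soc.} 369 (2017).

\bibitem{Li} P. Li. \emph{Geometric Analysis}. Cambridge University Press, 2012.

\bibitem{Lieb} E. Lieb. Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities. \emph{Ann. of Math.} 118 (1983).

\bibitem{MN} M. Mayer and C. B. Ndiaye. Fractional Yamabe problem on locally flat conformal infinities of Poincar\'e--Einstein manifolds. arXiv:1701.05919.

\bibitem{Nay} S. Nayatani. Patterson--Sullivan measure and conformally flat metrics. \emph{Math. Z.} 225 (1997).

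\bibitem{Pat} S. J. Patterson. Further remarks on the exponent of convergence of Poincar\'e series. \emph{T\^ohoku Math. J.} 35 (1983).

\bibitem{WZ} F. Wang and H. Zhou. Lower bounds for the relative volume of Poincar\'e--Einstein manifolds. arXiv:2112.06669.

\bibitem{Zhou} H. Zhou. Comparison theorems for fractional GJMS operators. arXiv:2607.12859.

\end{thebibliography}

\end{document}
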